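\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\code}{\operatorname{code}}
\newcommand{\zero}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\setlist{itemsep=2pt,topsep=4pt}
\title{PSPACE-completeness of the Hunters and Rabbit game\\ with two hunters on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the Hunters and Rabbit game, $k$ hunters each shoot at one vertex per round, trying to hit an invisible rabbit that crosses an edge between rounds. Ben-Ameur and Maddaloni recently showed that the game is PSPACE-complete on bipartite graphs when $k$ is part of the input. We prove that it is PSPACE-complete for every fixed $k\geq2$, even on trees of bounded pathwidth. Since the one-hunter problem is polynomial, this determines the complexity for every number of hunters, both on trees and on general graphs. The reduction stores a state of a Boolean network in the cleared branches at one vertex. Exact time limits force each transfer of this information to a second vertex and back to perform one update of the network.
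\end{abstract}

\section{Introduction}
In the Hunters and Rabbit game, a rabbit walks unseen on a finite graph $G$ and must cross an edge after each round. In a round, each of $k$ hunters shoots at a vertex of their choice. The hunters win if some finite sequence of shots hits every possible walk, and the \emph{hunting number} $h(G)$ is the least $k$ for which they win. We study the problem of deciding whether $h(G)\leq k$ when $k$ is fixed and $G$ is a tree.

Britnell and Wildon~\cite{BW} and Haslegrave~\cite{Has} characterized the graphs on which one hunter wins, and these graphs can be recognized in polynomial time. Abramovskaya, Fomin, Golovach and Pilipczuk~\cite{AFGP} introduced the game with several hunters and showed that $O(\log n)$ hunters suffice on trees of order $n$. Gruslys and M\'eroueh~\cite{GM} proved a lower bound of the same order. Dissaux, Fioravantes, Gahlawat and Nisse~\cite{DFGN} computed a monotone version of the hunting number of a tree in polynomial time. They also showed that it is unbounded on trees with $h(T)=2$, and left open the complexity of $h$ on trees.

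Ben-Ameur and Maddaloni~\cite{BMdir} proved NP-hardness for one hunter on digraphs. For undirected graphs, NP-hardness is due to Ben-Ameur, Gahlawat and Maddaloni~\cite{BGM}. Althoetmar, Schade and Sch\"urenberg~\cite{ASS} gave another proof through the firefighting game, in which the fugitive may stay still, and found graphs that require superpolynomially long strategies. The closest result to ours is the theorem of Ben-Ameur and Maddaloni~\cite{BM} that deciding whether $h(G)\leq k$ is PSPACE-complete on simple bipartite graphs. Their graphs are dense, and their number of hunters is a quarter of the number of vertices.

We show that neither cycles nor a growing number of hunters are needed.

\begin{theorem}\label{thm:main}
For every fixed $k\geq2$, deciding whether $h(T)\leq k$ is PSPACE-complete, even when $T$ is a tree whose pathwidth is bounded by a constant depending only on $k$.
\end{theorem}

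The range of $k$ is best possible unless $\mathsf P=\mathsf{PSPACE}$. The case $k=2$ also shows that approximating the hunting number of a tree within a factor smaller than $3/2$ is PSPACE-hard. The proof depends on the rabbit changing sides of the bipartition in every round, and we make no claim about firefighting.

Several ingredients have earlier sources. Long paths serve as timed fuses, in combination with bin packing, in~\cite{ASS}. Invariance under time reversal appears in~\cite{BMdir}. Lower bounds obtained by counting the possible positions of the rabbit are used in~\cite{BL,BG,GM}. Sidon-type sets are a standard device, and were applied to a variant of this game in~\cite{SS}.

Section~2 contains the upper bound and the counting tools. Section~3 gives the reduction for two hunters and then extends it to every $k$.

\section{Preliminaries and membership in PSPACE}
Deciding whether $h(G)\leq k$ is in PSPACE~\cite[Lemma~2]{BM}: one guesses the shots and stores only the set of possible positions. We therefore only need to prove hardness.

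Let $T$ be a tree with bipartition $(X,Y)$ and at least one edge. Its hunting number is unchanged if the rabbit is known to start in $X$~\cite{AFGP}. Rounds then alternate between \emph{$X$-rounds} and \emph{$Y$-rounds}, and a \emph{step} is an $X$-round followed by a $Y$-round. In each round, a \emph{play} labels every vertex of the current side \emph{dirty}, \emph{clean} or \emph{shot}. At most two vertices are shot, and no dirty vertex has a neighbor that is clean in the next round.

A subtree is \emph{all dirty} if its vertices are dirty in an $X$-round and the next $Y$-round. It is \emph{all clean} if they are clean in a $Y$-round and the next $X$-round. A play is \emph{winning} if it begins with $T$ all dirty and ends with $T$ all clean. Taking the possible positions as the dirty vertices shows that $h(T)\leq2$ exactly when a winning play exists. Reversing time and exchanging dirty with clean gives another winning play.

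An interval of rounds has \emph{duration} $\tau$ if it contains $\tau$ $X$-rounds. It then contains at most $4\tau+2$ shots. Let $H$ be a subtree in which $Y$-vertices have degree at most two and $X$-vertices have degree at least two. Its \emph{length} $\|H\|$ is its number of $X$-vertices. We call $H$ \emph{tense} in an interval if it is never all dirty and never all clean there. For example, a path is tense if one end is never clean and the other is never dirty. When a tree specified below has a leaf in $X$, we tacitly extend it by a neighbor in the gadget attached to that leaf.

\begin{lemma}\label{lem:tense}
A tree $H$ that is tense in an interval of duration $\tau$ receives at least $\tau-1-\|H\|$ shots in it.
\end{lemma}
\begin{proof}
Let $S$ be the set of dirty vertices of $H$ in an $X$-round and $U$ the set of clean ones in the next $X$-round. Let $s$ count the shots on $H$ in between. These shots include all common neighbors of $S$ and $U$. We claim that $s\geq|S|+|U|-\|H\|+1$.

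View the $Y$-vertices of degree two as the $\|H\|-1$ edges of a tree on the $X$-vertices. A proper subset of these vertices meets at least as many edges as it has elements, which proves the claim when $S$ and $U$ are both proper. If one set is everything and the other is nonempty, the latter has more neighbors in $H$ than elements. If one is everything and the other is empty, then $s\geq1$ because $H$ is tense.

Thus, from one $X$-round to the next, the number of dirty vertices of $H$ grows by at least one minus the number of shots on $H$. Summing gives the lemma.
\end{proof}

We use two kinds of weighted vertices. A \emph{gate} of size $m$ is a vertex of either side with $m$ \emph{legs}, each a pendant path with two edges. A \emph{job} of size $m\geq5$ is a vertex $v\in Y$ with $m$ legs, each a path $vuu'$ with two leaves attached to $u'$.

A \emph{crossing} of $v$ is an interval that follows a round in which $v$ is dirty, precedes one in which $v$ is clean, and has $v$ shot in every round of its side. Every leg of a gate is shot during a crossing, since otherwise the rabbit could wait in that leg. For a job, the vertex $u'$ is shot in all but at most four legs. Indeed, at most four legs have $u$ shot in the first or last round, and two hunters cannot shoot all three neighbors of $u'$. A round in which both $v$ and such a vertex $u'$ are shot is a \emph{working round}. The part of the crossing from its first to its last working round is an \emph{operation} on $v$.

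A working round uses both shots, so operations are pairwise disjoint. A job is \emph{hot} from any round in which it is dirty through the last round of its next operation, and \emph{cold} otherwise. A hot job is not clean, and a cold job is not dirty. During an operation, or during a crossing of a gate in $Y$, no job becomes cold. Hence a job that is hot in the first $Y$-round of such an interval is hot throughout, and a job that is cold in its last $Y$-round is cold throughout.

A \emph{block} of size $m$ has a root in $X$, joined by paths with two edges to nine \emph{hubs}. Each hub is adjacent to nine jobs of size $m$.

\begin{lemma}\label{lem:block}
If the root of a block is dirty and later clean, then in between there is an interval, of duration $\tau$ say, in which the block receives at least $3\tau+m-O(1)$ shots.
\end{lemma}
\begin{proof}
In the three rounds after the root is dirty, at least $7$ of its $9$ neighbors in the block, $5$ of the $9$ hubs and $43$ of the $81$ jobs are dirty. The reversed statement holds before the root is clean. These are majorities, so the two events are more than six rounds apart, and the number of cold jobs rises from at most $38$ to at least $43$.

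In the first operation that raises this number to $41$, forty other jobs are cold throughout and forty are hot throughout. As $40\not\equiv0,8\pmod 9$, some hub has jobs of both kinds. Either a second hub has both kinds, or two other hubs have only hot and only cold jobs, respectively. In both cases the block contains two disjoint tense paths of bounded length. They receive $2\tau-O(1)$ shots, and the operated job and its legs receive at least $\tau+m-O(1)$.
\end{proof}

We reduce from the following problem, where $d$ is a suitable constant.

\medskip\noindent\fbox{\begin{minipage}{.96\linewidth}
\textbf{Boolean network reachability.}\\
\textbf{Input:} a map $f=(f_1,\dots,f_n):\{0,1\}^n\to\{0,1\}^n$ with $n\geq2$, where each $f_j$ reads at most $d$ variables and each variable is read at most $d$ times.\\
\textbf{Question:} does the orbit $\zero,f(\zero),f^2(\zero),\dots$ contain $\one$?
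\end{minipage}}\medskip

This problem is PSPACE-hard. View a fixed deterministic linear-space machine for a PSPACE-complete language as a cellular automaton, in which acceptance creates a symbol that spreads to all cells. In each cell, use a binary code of constant length that represents the initial symbol of that cell by zeros and the spreading symbol by ones.

\section{PSPACE-completeness}
\subsection{Construction}
The tree will have two storage vertices $A$ and $B$, and the cold jobs at $A$ will encode a state of the network. The hunters play in cycles. In a cycle they must clear all jobs at $B$. Meanwhile they must finish the jobs encoding the old state at $A$, give them up, and start again. The rabbit advances along a path while they work, and they can push it back only at certain \emph{stations}. The stations are placed so that the new state must be the image of the old one.

\paragraph{Weights and stations.}
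Introduce an \emph{$A$-register} $i$ for each variable, and a \emph{$B$-register} $(i,j)$ whenever $f_j$ reads variable $i$. There are $n$ reading cells followed by $n$ writing cells. Reading cell $i$ lists register $i$ and all registers $(i,j)$, and allows the two constant assignments. Writing cell $j$ lists all registers $(i,j)$ and register $j$, and allows the assignments in which the value of $j$ is $f_j$ of the other values. Each register lies in one cell of each kind.

For each register $r$ and each $\beta\in\{0,1\}$, choose a positive integer $e(r,\beta)$. We require that no nontrivial integer combination of these numbers vanishes if its coefficients have absolute sum at most $2d+2$. A greedy choice gives polynomially bounded numbers. Put $E=(4d+6)\max e(r,\beta)$.

Let $\kappa$ be a sufficiently large constant; constants in $O(\cdot)$ do not depend on it. Let $p$ be a polynomial upper bound on the number of points in the sets $P_1,P_2$ below, depending only on the cells. For an integer $\delta$ fixed shortly, put
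\[
\rho=10n\delta,\qquad D=100\rho,\qquad \Delta=\kappa pD,\qquad C=4n\Delta E.
\]
Let $L$ be $4\Delta E$ times the number of registers, and put $F=10L$ and $M=\lceil3L/\rho\rceil+5$. Neither $M$ nor $L/\Delta$ depends on $\delta$, so we may set $\delta=\kappa ML/\Delta$.

Each pair $(r,\beta)$ has two \emph{coding jobs}, of nominal weights $\Delta(E\pm e(r,\beta))$. They are $A$-jobs or $B$-jobs according to the register. The \emph{weight} $\omega$ of a coding job is its nominal weight, except that one job of each pair $(i,0)$, for an $A$-register $i$, is lighter by $\delta$. There are also two \emph{big} $A$-jobs of weight $C/2+n\delta$, and $2M$ further $B$-jobs of weight $F$, called \emph{fillers}. All these are \emph{memory jobs}. Their weights lie between $\Delta$ and $F$, and a memory job of weight $\omega$ has size $\omega+\rho-1$.

For $\xi\in\{0,1\}^n$, let $\code(\xi)$ consist of the jobs of the pairs $(i,\xi_i)$. If $b$ is a big job and $\xi$ has $|\xi|$ ones, then
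\begin{equation}\label{eq:weights}
\omega(\{b\}\cup\code(\xi))=C+|\xi|\delta .
\end{equation}
The coding $A$-jobs weigh $C-n\delta$ in total, all $A$-jobs weigh $2C+n\delta$, and the coding $B$-jobs weigh $L-C$.

Give the cells consecutive intervals of $[0,L]$, of length $2g\Delta E$ for a cell with registers $r_1,\dots,r_g$. For each allowed assignment $(\beta_1,\dots,\beta_g)$, mark the points at distances
\[
\Delta\Bigl(lE+\sum_{i\leq\min(l,2g-l)}e(r_i,\beta_i)\Bigr),\qquad 0\leq l\leq2g,
\]
from the start of the cell. Let $P_1$ be the set of marked points. A \emph{route} is a sequence of coding jobs whose nominal weights sum to $L$ and have all their partial sums in $P_1$.

\begin{lemma}\label{lem:route}
If a route uses every coding $B$-job, then for some $\xi$ its $A$-jobs are those of $\code(\one-\xi)$ followed by those of $\code(f(\xi))$. Every $\xi$ arises from a route that uses each coding $B$-job once.
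\end{lemma}
\begin{proof}
By the choice of $E$, each job leads from an index $l$ to the index $l+1$ of the same cell. This gives a relation among at most $2d+2$ of the numbers $e(r,\beta)$, which must be trivial. Hence the route uses the heavier jobs of the pairs of one allowed assignment in order, and then their lighter jobs in reverse order. Conversely, any choice of allowed assignments gives a route. All coding $B$-jobs occur exactly when each $B$-register takes different values in its two cells. If reading cell $i$ has value $1-\xi_i$, writing cell $j$ therefore gives register $j$ the value $f_j(\xi)$.
\end{proof}

The \emph{special list} consists of all coding $B$-jobs, then the jobs of $\code(\zero)$, then a big job. Its weights sum to $L$. Let $P_2$ be the set of their partial sums, including $0$. The \emph{stations} are the elements of
\[
\{qF:0\leq q<M\}\ \cup\ (MF+P_1)\ \cup\ ((M+1)F+P_2)\ \cup\ \{qF+L:M+2\leq q\leq2M\}.
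\]
They are at least $\Delta$ apart. The open interval $(s,s+\rho)$ after a station $s$ is a \emph{gap}.

\paragraph{The tree.}
We use three paths, shown in Figure~\ref{fig:tree}. Each has an $X$-vertex at every integer position and a $Y$-vertex between consecutive positions. Put $\Lambda=2MF+L+10^6D$ and $c=\Lambda^2$.

The \emph{spine} runs from position $-3\cdot10^4D$ on the left to $\Lambda+6D$ on the right.
\begin{itemize}
\item Each position in $[-20,\Lambda]$ outside the gaps is a \emph{chain gate} of size $c$, adjacent to a job called its \emph{tooth}. Let $N$ be the number of teeth. The first eleven teeth have size $4\cdot10^4D$, and the last eleven have size $3D$. The \emph{key tooth}, just before the last eleven, has size $5D$. All other teeth have size $D$.
\item The vertex $B$ at position $-1020$ is adjacent to the $B$-jobs. It is joined by paths with two edges to five gates of size $300$, the \emph{latches}. The \emph{$B$-tree} is the subtree spanned by the $B$-jobs and the latches.
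\item Position $-99D$ is the \emph{entry gate}, of size $Nc$.
\item The $Y$-vertex $w$ just after position $\Lambda+2D$ has three further neighbors $z_1,z_2,z_3$. Each of $z_1,z_2$ is adjacent to fourteen \emph{anchor jobs} of size $D$. The vertex $z_3$ is adjacent to the \emph{flood gate}, of size $\Lambda+7D$.
\end{itemize}
The \emph{axis} has positions $0,\dots,400$. The vertex $A$ at position $200$ is adjacent to the $A$-jobs. A new $Y$-vertex, the \emph{link}, joins position $1$ of the axis to position $-100D$ of the spine.

The \emph{fuse} has positions $0,\dots,\ell+3D$, where $\ell=(2N+10^5D)c$. The \emph{exit gate}, a $Y$-vertex of size $2\ell$, joins position $\ell$ of the fuse to position $400$ of the axis.

The four \emph{sinks} are the two ends of the spine and the positions $0$ of the axis and the fuse. Each is the root of a block of size $300D$. The other end of the fuse, the \emph{source}, is the root of a block whose size is the number of vertices introduced so far.

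The resulting tree $T$ is computable in polynomial time. It has bounded pathwidth, since it consists of three joined paths with subtrees of bounded depth attached. Among any $2F$ consecutive positions of the spine, only $O(pD)$ have no tooth.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\footnotesize,v/.style={circle,fill,inner sep=1.4pt},b/.style={draw,fill=gray!25,minimum size=7pt}]
\draw (0,0)node[b]{}--(13,0)node[b]{};
\draw (0,1.5)node[b]{}--(8,1.5)--(8,2.8);
\draw (0,2.8)node[b]{}--(10,2.8)node[b,label=right:source]{};
\draw (1,0)--node[left]{link}(1,1.5);
\node[v,label=right:exit gate] at (8,2.15){};
\node[above] at (4,2.8){fuse};\node[above] at (6.3,1.5){axis};\node[above] at (7.5,0){spine};
\node[v,label=below:$A$] at (4,1.5){};
\foreach \a in {-.4,0,.4}{\draw (4,1.5)--(4+\a,2);\draw (3.8,0)--(3.8+\a,-.6);\draw (11.3,0)--(11.3+\a,-.6);}
\node[v,label=above:entry gate] at (2,0){};
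\node[v,label=above:$B$] at (3.8,0){};\node[below] at (3.8,-.6){jobs, latches};
\foreach \a in {5.2,5.4,5.6,6.3,6.5,6.7,6.9,7.6,7.8,8,8.7,8.9,9.1,9.3,9.5}{\draw (\a,0)--(\a,-.5);}
\node[below] at (7.5,-.6){teeth};
\node[v,label=above:$w$] at (11.3,0){};\node[below] at (11.3,-.6){$z_1,z_2,z_3$};
\end{tikzpicture}
\caption{The tree $T$, without legs and not to scale. Squares are blocks.}\label{fig:tree}
\end{figure}

\subsection{A winning strategy}
\begin{proposition}\label{prop:yes}
If the orbit of $\zero$ contains $\one$, then $h(T)\leq2$.
\end{proposition}
\begin{proof}
Between steps we maintain a set $Q$ whose $Y$-vertices cannot host the rabbit. We may always add $X$-vertices to $Q$, and drop any vertices from it. A \emph{front} is a vertex of $Q$ with a neighbor outside $Q$. If all fronts are shot, or \emph{held}, during a step, then $Q$ is preserved. We may then add the shot vertices and any leaves adjacent to them. An unattended front recedes by at most one position per step, and we drop the branches that it passes.

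Each step provides two $X$-shots and two $Y$-shots. We use them as follows.
\begin{itemize}
\item A front on a path is held by one shot of either kind. One further $Y$-shot \emph{pushes} it by one position per step.
\item A job of size $m$ is cleared, that is, added to $Q$ with its legs, by both $Y$-shots in $m$ steps.
\item A gate of size $m$ is cleared in $m$ steps by one shot on it and one shot of the other kind.
\item A block of size $m$ is cleared by all four shots in $81m+O(1)$ steps, with the $X$-shots on the root and the current hub. For a sink this takes fewer than $25000D$ steps.
\end{itemize}
In a \emph{rest position}, $Q$ consists of the sink blocks, the fuse up to $\ell$, the axis up to $A$, some $A$-jobs, the link, and the spine with everything attached to it except the three branches at $w$. A \emph{cycle} leads from one rest position to another. Unless stated otherwise, $A$ is held and the front on the fuse recedes. This leaves one $X$-shot and two $Y$-shots.

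\begin{enumerate}
\item Drop $w$, creating a left front $x$ and a right front $y$ on the spine. Leave $x$ unattended. Hold $z_1$ and clear its jobs, pushing $y$ back after each. Push $y$ to $w$, hold it, and clear the flood gate. Hold $z_2$, push $y$ nearly to $\Lambda$, and clear the jobs of $z_2$, again pushing $y$ back after each. This takes at most $\Lambda+65D+O(1)$ steps, so we may place $x$ at $-70D$.

\item Push $y$ leftwards until it is just to the right of position $0$. While pushing $y$ and clearing chain gates, hold $x$ with a $Y$-shot. Clear each tooth while $x$ recedes by at most $5D$, and then push $x$ back. Finally, push $x$ next to $B$.

\item Leave $x$ and $y$ unattended for $O(1)$ steps. Clear one latch and add its neighbor towards $B$. Holding this neighbor, do the same for a second latch. Add $B$ and hold it. Push $x$ up to $B$, where it disappears, and push $y$ back.

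\item Clear memory jobs while holding $A$ and $B$. Suppose that $y$ is just after a station $s$, and that $s'\geq s+\omega$ is a station. During a job of weight $\omega$, the front $y$ does not recede beyond the gap after $s'$, so it can then be placed or pushed just after $s'$. We may therefore clear either $M$ fillers, a route and $M$ fillers, or $M+1$ fillers, the special list and $M-1$ fillers. At one station we also clear the third latch, as described below, and push $y$ back.

\item Push a new front $x$ from $B$ nearly to position $-20$, and add the neighbors of $B$ towards the last two latches. Now $B$ is not a front. Clear the fourth latch while holding the neighbor towards the fifth, and then clear the fifth. Meanwhile $x$ recedes by fewer than $700$ positions, and $y$ by $O(1)$.

\item Push $x$ rightwards, holding $y$ with a $Y$-shot except while teeth are cleared. The first eleven teeth leave $y$ to the left of $\Lambda$. Move $y$ just after $\Lambda$, and push it back there after each tooth of size $D$. During the key tooth, $y$ recedes past $w$ but does not reach the sink. Push it back next to $w$, and do so again after each of the last eleven teeth. Then push both fronts to $w$.

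\item Holding $A$ and $w$, push the front on the fuse back to $\ell$.
\end{enumerate}
Stages 1--6 take at most $2Nc+O(\Lambda D)\leq(2N+1)c$ steps, so the fuse is long enough.

Clearing the third latch and its neighbor towards $B$ takes $301$ steps. During them the $X$-shots are on $B$ and the latch, and one $Y$-shot is free. If no $A$-job or every $A$-job is cleared, the free shot holds the axis next to $A$. Suppose instead that all $A$-jobs except one big job are cleared. First push a front along the axis to position $390$. The free shot holds the uncleared big job until this front has receded to $A$. Then drop $A$ and all $A$-jobs except the other big job, and hold that job. The front on the axis stays above position $50$. Afterwards, hold $A$ again and push the front back to it.

Write $b$ for one of the big jobs. The first cycle clears the third latch and then uses the special list, giving the cleared set $\{b\}\cup\code(\zero)$. An ordinary cycle uses a route from Lemma~\ref{lem:route} and clears the third latch between the reading and writing cells. It turns $\{b\}\cup\code(\xi)$ into $\{b\}\cup\code(f(\xi))$. From $\{b\}\cup\code(\one)$, a last cycle uses the special list and then clears the third latch. All $A$-jobs are then cleared.

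To begin the game, clear the sink block of the fuse and push its front to $\ell$. Clear the right block of the spine and push $y$ as far as in stage~2, clearing all branches on the way. This is possible because a second $X$-shot is available for $z_1$ and $z_2$. Restore the fuse. Clear the left block, push $x$ to $-100D$, and clear the block of the axis. Holding $y$ with a $Y$-shot and the other waiting front with an $X$-shot, push $x$ back and push the front on the axis to position $1$. Add the link, push on to $A$, and push $x$ through the entry gate to $-70D$. The front $y$ has lost at most $5\cdot10^4D$ chain gates, and we enter the first cycle at stage~2. By the end of stage~6 the fuse has lost at most $(2N+5\cdot10^4D+1)c<\ell$ positions.

To end the game, start from the last rest position. Holding $w$ and the fuse, clear the rest of the axis and the exit gate, and push the front on the fuse to the source. For each job of $z_1$, drop $w$, hold $x$ and $z_1$ with the $X$-shots, clear the job, and push $y$ back to $w$. The fuse loses at most $2D+O(1)$ positions, which we recover while holding $w$ and $z_1$. Then, holding the fuse with an $X$-shot, clear the flood gate while holding $w$, and the jobs of $z_2$ while holding $z_2$. Finally, clear the source block.
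\end{proof}

\subsection{The structure of winning plays}
We now suppose that $h(T)\leq2$. The blocks allow us to prescribe a starting position.

\begin{lemma}\label{lem:start}
Some winning play has an interval with the following properties. At its start, the exit gate, the entry gate, the $A$-jobs, the $B$-tree and the first twenty teeth are dirty. It ends with a crossing of the exit gate. Throughout it, the sinks are never dirty, and the source and the exit gate are never clean.
\end{lemma}
\begin{proof}
Let $H$ be the subtree spanned by the sinks; it contains the exit gate. Restrict a winning play to the window from the last time $H$ is all dirty to the next time it is all clean. By Lemmas~\ref{lem:tense} and~\ref{lem:block} and the size of its block, the source cannot be dirty and later clean in this window. Hence there is a time $\theta$ before which it is never dirty, and from which it is never clean.

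Call an interval of duration $\tau$ \emph{busy} if some sink block receives at least $3\tau+140D$ shots in it. We seek a busy interval after $\theta$ and after the last round $a$ in which a sink is dirty. If $\theta\leq a$, Lemma~\ref{lem:block} provides one. Otherwise, apply that lemma to the sink that is clean first, and split the resulting interval at $\theta$. One of the two parts is busy. If it is the later part, we are done. If it is the earlier part, it precedes $\theta$ and every round with a clean sink, so we are done after reversing the play.

The subtree spanned by the source and the objects required to be dirty has length at most $104D$. By Lemma~\ref{lem:tense} it is not tense in the busy interval. It contains the source, so it is all dirty at some time. Start there, and stop just before the exit gate is next clean.
\end{proof}

From now on we work in this interval, where the axis, including the exit gate, and the fuse are tense. Consider an operation on a job, or a crossing of the flood gate, of size $m$. That vertex and its legs receive at least $\tau+m-O(1)$ shots, and the axis receives at least $\tau-O(1)$. If $H_1,H_2$ are disjoint tense trees avoiding all these vertices, Lemma~\ref{lem:tense} gives
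\begin{equation}\label{eq:two}
\|H_1\|+\|H_2\|\geq m-O(1).
\end{equation}
Call a tense tree \emph{short} if its length is at most $12\rho$. Since $m\geq D$, the two trees cannot both be short.

We also use a direct count. Consider a subpath of the spine whose ends lie in $X$ and are never dirty. Then
\begin{equation}\label{eq:growth}
\text{$a\geq1$ dirty vertices on it give at least $a+1$ dirty or shot vertices in the next round.}
\end{equation}
For an interval $I$, let $\Sigma_I$ be the subpath that ends at the right sink and starts at the rightmost chain gate that is never dirty in $I$. If there is no such gate, it starts at the left sink.

The state is \emph{loaded} if at least twenty teeth, or six consecutive teeth, are hot. An \emph{arrival} is an operation such that the state is loaded in its first round but not just after its end. Arrivals divide time into \emph{periods}; a period is \emph{complete} if it ends with an arrival. Once the state is loaded at the start of an operation or just after one, it stays loaded through the last round of the period. The first period is loaded throughout.

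\begin{lemma}\label{lem:arrival}
At the start of an arrival, all hot teeth are among the last eleven. At some time during it, the $B$-tree is all clean. At its end, all anchor jobs are hot.
\end{lemma}
\begin{proof}
The operation is on a tooth $v$. Call the other teeth that are hot throughout \emph{old}; there are at least five. A \emph{run} is a maximal sequence of consecutive teeth that are hot in the last round, including $v$. Runs have at most eleven teeth. Thus a short path leads leftwards from an old tooth to a cold tooth unless its run contains the first tooth, and similarly rightwards.

By~\eqref{eq:two}, some old tooth lies in a run containing the first or the last tooth. This run contains all old teeth. Otherwise it would give a short path directed inwards, and another run would give a disjoint one: in the same direction, or in the opposite direction if that run contains the opposite end. At most twelve teeth were therefore hot at the start, so six consecutive ones were. They include $v$, so $v$ lies in the same run.

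If the run contained the first tooth, a path to the left sink and a short path to the right would contradict~\eqref{eq:two}, since $v$ would have size $4\cdot10^4D$. Hence it contains the last tooth, and $v$ has size $3D$. Take the short path leftwards from the leftmost old tooth as $H_1$. An anchor job that is cold throughout would give a tense path of length $2D+O(1)$ from the rightmost old tooth, contradicting~\eqref{eq:two}. Likewise, the $B$-tree joined to the first tooth is not tense. That tooth is cold, so this tree is all clean at some time.
\end{proof}

\begin{lemma}\label{lem:anchor}
In a period other than the first, suppose that $o$ is the first operation after which $z_1$ or $z_2$ has only three hot jobs. Then the state is loaded at the start of $o$, and the flood gate is dirty at some time during $o$.
\end{lemma}
\begin{proof}
Say that $o$ is at $z_1$. All anchor jobs are hot when the period begins. Consider the last operation at $z_1$ before $o$ after which exactly three of its jobs are cold. From then on, $z_1$ has at least three cold jobs, and both $z_1$ and $z_2$ have at least four hot jobs. So $z_1$ is shot in every $X$-round, and $z_2$ is never clean. At least seven more operations at $z_1$ precede $o$. Let $I$ be the interval that they span.

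Let $\lambda$ count the shots on legs since the start of $I$. We claim that $\Sigma_I$ always has at least $\lambda-O(1)$ dirty vertices. During the first operation, their number grows in each step by at least one minus the number of shots on $\Sigma_I\cup\{z_2\}$. This follows from~\eqref{eq:growth} and the fact that $w$ is not clean after a round in which $z_2$ is not shot. The axis, $z_1$ and the operated job take $3\tau-O(1)$ shots, which gives the claim up to the end of this operation. From then on $\lambda\geq D-4$. As long as $\Sigma_I$ has a dirty vertex, the growth is at least two per step minus the shots on $\Sigma_I$, while the axis and $z_1$ take $2\tau-O(1)$ shots. The claim therefore persists.

At the end of $I$ we have $7(D-4)\leq\lambda\leq\|\Sigma_I\|+O(1)<c$. Hence each of the last $24$ chain gates has been dirty in $I$, and none has been clean since. At least twenty teeth are then hot, so the state is loaded.

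During $o$ there is a short path through $z_1$. If the flood gate were never dirty, a second short path would join it to a hot job of $z_2$, contradicting~\eqref{eq:two}.
\end{proof}

The \emph{charge} of an interval is the number of teeth that are cold in its first $Y$-round and hot in its last $Y$-round, minus eight. The \emph{loaded part} of a complete period is its maximal loaded interval ending at the start of the arrival.

\begin{lemma}\label{lem:budget}
Consider disjoint intervals of a complete period whose last $Y$-rounds lie in the loaded part and precede the arrival. Their total charge is at most $2N+O(D)$. It is at most $N+O(D)$ if the loaded part contains a crossing of the entry gate.
\end{lemma}
\begin{proof}
Six hot teeth give at least four dirty teeth, then two dirty chain gates, then a dirty $Y$-vertex of the spine. By~\eqref{eq:growth}, the spine receives at least $2\tau-O(\Lambda)$ shots in the loaded part. The axis and the fuse together receive at least $2\tau-\ell-O(D)$. At most $\ell+O(\Lambda)$ shots remain for legs. So the loaded part has at most $2N+O(D)$ crossings of chain gates, and at most $N+O(D)$ if the entry gate is crossed.

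For all but eight of the teeth counted in a charge, the chain gate is clean just before the first $Y$-round and dirty just after the last one. Indeed, every exception needs a shot in one of these four rounds. Similarly, by Lemma~\ref{lem:arrival}, all but fifteen chain gates are clean just before the arrival. With at most fifteen exceptions in total, each unit of charge is thus followed by its own crossing.
\end{proof}

An operation on a memory job is \emph{paid} if the state is loaded at its start. An operation on an $A$-job is also paid if, among the other $A$-jobs, one is hot throughout and one is cold throughout.

\begin{lemma}\label{lem:paid}
A paid operation of weight $\omega$ has charge at least $\omega-O(pD)\geq\omega/2$. In particular, the state is loaded after it.
\end{lemma}
\begin{proof}
Let $I$ be the operation and $m$ the size of its job. Suppose first that the state is loaded at its start. Follow the spine outwards from the leftmost and the rightmost hot tooth, until reaching a tooth that is cold throughout or a sink. By~\eqref{eq:two}, these two paths have total length at least $m-O(1)$. Every tooth passed changes from cold to hot, which proves the bound.

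Otherwise the period is not the first, and Lemma~\ref{lem:anchor} shows that $z_1$ and $z_2$ have four hot jobs each. They are therefore never clean. Consider two consecutive $Y$-rounds of $I$. Let $a$ count the dirty vertices of $\Sigma_I$ in the first, and $s$ the shots on $\Sigma_I$ in the second. Put $\epsilon=0$ if $A$ is shot in between, and $\epsilon=1$ otherwise. We claim that the second round has at least $a+1-s-\epsilon$ dirty vertices on $\Sigma_I$.

At most $1+\epsilon$ shots in between avoid $A$, so at least $a-\epsilon$ of the $X$-vertices of $\Sigma_I$ are dirty. If there is one, the claim follows from~\eqref{eq:growth}. If there is none, then $a\leq\epsilon$, and $w$ is not clean unless both $z_1$ and $z_2$ were shot. In that last case $\epsilon=1$ and $a=0$. This proves the claim.

Whenever $\epsilon=1$, the hot $A$-job is shot just before, or the cold one just after. The operation itself uses at least $\tau+m-O(1)$ of the $Y$-shots. Hence the terms $s+\epsilon$ sum to at most $\tau-m+O(1)$, and $\|\Sigma_I\|\geq m-O(1)$. So at least $m-O(pD)$ chain gates are dirty at some time in $I$.

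No crossing of a chain gate lies within $I$. In such a crossing, the gate, the operated job, the axis and a path from a hot anchor job to the right sink would leave only $O(D)<c$ shots for its legs. Consequently, at least $m-O(pD)$ teeth are hot at the end of $I$, whereas fewer than twenty were hot at its start.
\end{proof}

\begin{lemma}\label{lem:flood}
Suppose that a complete period other than the first contains a paid operation. Then its loaded part contains a crossing of the flood gate that is disjoint from all operations, has charge at least $N-O(D)$, and includes a time when the $B$-tree is all dirty.
\end{lemma}
\begin{proof}
Consider the property that the key tooth, or at least two teeth to its left, are hot. It holds after the paid operation and fails at the start of the arrival. Take the first operation in between after which it fails, and let $v$ be its tooth. The state is loaded at its start, so some tooth to the right of the key tooth is hot throughout.

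Suppose that $v$ is not the key tooth. Then the key tooth is cold throughout, which gives a short path on its right. Exactly one tooth other than $v$ is hot on its left, and it is hot throughout. This gives a disjoint short path, contradicting~\eqref{eq:two}.

Thus $v$ is the key tooth, and one of its two predecessors is cold throughout. This gives a tense path of bounded length. The paths from the anchor jobs and from the flood gate to the right sink have length $4D+O(1)$, so by~\eqref{eq:two} none of them is tense. Hence all anchor jobs are cold at the start of the operation, and the flood gate is clean at some time during it. By Lemma~\ref{lem:anchor}, the loaded part contains a crossing $J$ of the flood gate.

The interval $J$ contains no working round, so it either lies inside an operation or meets none. In the first case, the operated job would take $\tau$ further shots, where $\tau\geq\Lambda/4$ is the duration of $J$. Two paths from other hot teeth to the ends of the spine would then have total length at least $5\Lambda/4-O(1)$, which is impossible.

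Apply~\eqref{eq:two} to $J$ and the two outward paths from the proof of Lemma~\ref{lem:paid}. They cover all but $O(D)$ positions of the spine, which gives the charge. Finally, join the $B$-tree to the leftmost hot tooth, and the rightmost hot tooth to the right sink. These trees have total length at most $\Lambda+6D+O(1)$, and the second is tense. The first is therefore not tense, so it is all dirty at some time.
\end{proof}

\subsection{The simulation}
In the next two lemmas, fix a complete period with a paid operation. Its \emph{flood} is the crossing given by Lemma~\ref{lem:flood}, or its starting time if it is the first period. The $B$-tree is all dirty at the flood and all clean during the arrival. Let $\Theta$ be the total weight of the paid operations on $A$-jobs in this period.

\begin{lemma}\label{lem:schedule}
We have $\Theta\leq C+\delta/2$. Suppose that $\Theta>C-2n\delta$ and that no paid operation is on a big job. Then, for some $\xi$, the paid operations on $A$-jobs are on $\code(\one-\xi)$ followed by $\code(f(\xi))$.
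\end{lemma}
\begin{proof}
Let $o_0$ be the last operation on a $B$-job after which exactly one $B$-job is cold; it follows the flood. Let $o_1$ be the first later operation on a $B$-job that is the only hot $B$-job at its start. Call the operations strictly between them \emph{inner}. Every $B$-job is treated by $o_0$, $o_1$ or an inner operation. In an inner operation, two $B$-jobs other than the operated job are hot throughout and cold throughout, respectively. By~\eqref{eq:two}, every tense path along the spine that avoids $B$ and the operated job has length at least $m-O(1)$.

\emph{Following the hot teeth.}
Number the inner operations on memory jobs $1,\dots,t+1$, and let $\omega_i$ be their weights. Let $r_0$ be the position of the rightmost hot tooth at the start of the first one. We find positions $r_1,\dots,r_t$ such that all teeth in $[r_0,r_i]$ are hot after operation $i$, and
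\begin{equation}\label{eq:advance}
r_i-r_{i-1}\geq\omega_i+\rho\,[r_i\text{ is not a station}]-O(1),
\end{equation}
where brackets denote an indicator.

After operation $i-1\geq1$, we maintain a tooth position $r\geq r_{i-1}$ such that at most one tooth in $[r_0,r]$ is cold, and the tooth at $r$ is hot unless $r=\Lambda$. Every inner operation makes the cold tooth hot, since otherwise there is a short path. If the operation is on the tooth at $r<\Lambda$, it also makes the next tooth hot, and we move $r$ there. For $i=1$, take $r=r_0$.

If $r=\Lambda$, no further inner operation on a memory job is possible, because a tense path of length $O(D)$ leads to the right sink. Hence, for $i\leq t$, some tooth to the right of $r$ is cold throughout operation $i$. The first such tooth is at distance at least $\omega_i+\rho-O(1)$ from $r$. Let $r_i$ be the position of its predecessor. The two are at distance $\rho$ if $r_i$ is a station, and $1$ otherwise. This proves~\eqref{eq:advance}.

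\emph{Using the budget.}
The interval spanned by operations $1,\dots,t$ has charge at least $N-\Lambda+r_t-r_0-O(1)$. Call $o_0$, $o_1$, operation $t+1$ and all non-inner paid operations on $A$-jobs \emph{outer}. In the first period, the entry gate is clean at some time during operation $1$, since otherwise its path to the left sink is tense and has length $O(D)$. In other periods, the flood has charge at least $N-O(D)$. In both cases, Lemmas~\ref{lem:budget} and~\ref{lem:paid} give
\[
r_t-r_0+\sum_{\text{outer}}\bigl(\omega-O(pD)\bigr)\leq2MF+L+O(D).
\]
Let $\varphi_i$ count the fillers among operations $1,\dots,i$, and put $u_i=r_i-\varphi_iF$. All $2M$ fillers are treated, and at most three outer operations are on fillers. Therefore $\varphi_t\geq2M-3$ and
\begin{equation}\label{eq:slack}
u_t-u_0+\frac12\sum_{\text{outer non-fillers}}\omega\leq L+O(pD).
\end{equation}

By~\eqref{eq:advance}, $t=O(ML/\Delta)$, so the errors in~\eqref{eq:advance} sum to less than $\delta/2$. It follows that $-\delta\leq u_j-u_i\leq2L$ for $i\leq j$, and that fewer than $M-5$ of $r_1,\dots,r_t$ are not stations. Since $r_0\geq-20$ and $r_t\leq\Lambda$, we also have $-F<u_i<5F$.

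We can thus choose filler operations $i<j$ ending at stations, with $\varphi_i\leq M-5$ and $\varphi_j\geq M+3$. Then $r_i<MF$ and $r_j>(M+2)F$. So $u_j-u_i\equiv L\pmod F$, and hence $u_j-u_i=L$. Every weight is at least $\Delta=\kappa pD$. By~\eqref{eq:advance} and~\eqref{eq:slack}, all outer operations are on fillers, and all numbered non-filler operations have indices in $(i,j]$. Their total weight is at most $L+\delta/2$. They include all coding $B$-jobs, which weigh $L-C$. This gives $\Theta\leq C+\delta/2$.

\emph{The tight case.}
If $\Theta>C-2n\delta$, this total exceeds $L-2n\delta$. As $\rho=10n\delta$, every $r_l$ with $i\leq l\leq j$ is then a station. Moreover, $u_l-u_{l-1}$ is within $3n\delta$ of $0$ for a filler, and of $\omega_l$ otherwise. Write $r_l=qF+s$ with $0\leq s\leq L$, so that $s=u_l-u_i$. Fillers increase $q$ by one, and other operations leave it unchanged.

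Stations are at least $\Delta$ apart. Hence $s=0$ when $q$ first equals $M$, and $s=L$ when $q$ last equals $M+1$. Only a big job can lead to $L$ from another point of $P_2$. Without one, $s=L$ whenever $q=M+1$, and so also when $q$ last equals $M$. The non-filler operations therefore lead from $0$ to $L$ through $P_1$. Their increments are multiples of $\Delta$, so they equal the nominal weights. These jobs form a route, and Lemma~\ref{lem:route} applies.
\end{proof}

The latches force the hunters to finish the old $A$-jobs and then give them up. For an interval $I$, call an $A$-job \emph{exceptional} if it is never dirty in $I$ or never clean in $I$.

\begin{lemma}\label{lem:latch}
Between the flood and the end of the period there is an interval $I$ that contains no entire operation and has one of the following properties:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every $A$-job is dirty at some time in $I$;
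\item every $A$-job is clean at some time in $I$;
\item at most two $A$-jobs are exceptional.
\end{enumerate}
\end{lemma}
\begin{proof}
In each $Y$-round, count the dirty vertices in the legs of the latches. This number falls from at least $1498$ to $0$, and every unit of decrease needs a shot on these legs. So there is an interval $I$, beginning and ending with $Y$-rounds, in which the number stays in $[601,897]$ and the legs receive at least $290$ shots. Let $\tau$ be its duration.

In an $X$-round $t$ of $I$, at most two latches are dirty and at most two are clean. If $s_t$ latches are shot, then $s_t\in\{1,2\}$, at least $3-s_t$ are dirty, and at least $3-s_t$ are clean. Put $s=\sum_t s_t$. For each pair of $X$-rounds $t,t+4$ in $I$, choose $4-s_t-s_{t+4}\leq2$ walks through $B$, from distinct latches dirty at $t$ to distinct latches clean at $t+4$. There are at least $4\tau-8-2s$ walks in total, and each is hit at $B$ or at a neighbor of $B$. A latch cannot be dirty and then clean two rounds later, so a shot on a neighbor of $B$ hits at most one walk. A shot on $B$ hits at most two.

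Suppose that (i)--(iii) all fail. Then there are three exceptional jobs, of which the first is never dirty and the second is never clean. These two give a tense path of length one. The third gives a tense path of length $201$ to one end of the axis. By Lemma~\ref{lem:tense}, the two paths receive at least $2\tau-204$ shots, where shots on $A$ are counted twice. The vertices $A$ and $B$ together receive at most $2\tau-s$ shots. The total number of shots is therefore at least
\[
290+s+(4\tau-8-2s)+(2\tau-204)-(2\tau-s)=4\tau+78,
\]
a contradiction.

Finally, at least one walk through $B$ is available for every pair $t,t+4$. So in any part of $I$, the latches, these walks and the axis take three shots per step, up to $O(1)$ in total. This leaves too few shots for an entire operation.
\end{proof}

\begin{proposition}\label{prop:no}
If $h(T)\leq2$, then the orbit of $\zero$ contains $\one$.
\end{proposition}
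\begin{proof}
Suppose that it does not. Call a set $S$ of $A$-jobs \emph{admissible} if $\omega(S)\leq C+\delta/2$, or if $S=\{b\}\cup\code(\xi)$ for a big job $b$ and some $\xi$ in the orbit. By~\eqref{eq:weights}, subsets of admissible sets are admissible, and admissible sets weigh at most $C+(n-1)\delta$. Their complements weigh at least $C+\delta$, and so contain at least two jobs.

We show that the cold $A$-jobs form an admissible set at the start of every period. In the first period this set is empty. An unpaid operation on an $A$-job preserves admissibility: another $A$-job is hot at its start, so only the operated job is cold after it. By Lemma~\ref{lem:paid}, the unpaid operations of a period precede its paid operations, and they also precede its flood.

Consider a complete period with a paid operation. Let $S$ be the admissible cold set after its last unpaid operation on an $A$-job, or at its start if there is none. Let $S'$ be the cold set at its end, and assume that $\omega(S')>C+\delta/2$. Take $I$ from Lemma~\ref{lem:latch}. In case~(i), every job of $S'$ has a paid operation. In case~(ii), every job outside $S$ has one. Both contradict $\Theta\leq C+\delta/2$, so case~(iii) holds.

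Since $I$ contains no entire operation, a non-exceptional job $a$ is first clean and later dirty in $I$. If $a\notin S$, it has a paid operation starting before $I$. If $a\in S'$, it has one starting after the beginning of $I$. Thus every $A$-job $a$ has at least
\[
[a\in S']-[a\in S]+[a\text{ is not exceptional}]
\]
paid operations. The exceptional jobs weigh at most as much as the two big jobs, so
\begin{equation}\label{eq:theta}
C+\delta/2\ \geq\ \Theta\ \geq\ \omega(S')-\omega(S)+C-n\delta\ >\ C-2n\delta.
\end{equation}
One additional operation, or any other exceptional set, would add at least $\Delta$ to this lower bound. Hence the exceptional jobs are the two big jobs, and the bounds on the numbers of operations are exact. In particular, every big job in $S$ lies in $S'$.

If $S$ had no big job, then $\omega(S)\leq C-n\delta$. If $S'$ had both, then $\omega(S')\geq C+2n\delta$. Each possibility contradicts~\eqref{eq:theta}. So $S$ and $S'$ contain the same single big job $b$, and no paid operation is on a big job. The paid operations treat the coding $A$-jobs outside $S$, followed by those in $S'$. Each of these two lists weighs at least $C/2-n\delta$, while every set $\code(\xi)$ weighs at most $C/2$. By Lemma~\ref{lem:schedule}, the lists are therefore $\code(\one-\xi)$ and $\code(f(\xi))$ for some $\xi$. This means that
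\[
S=\{b\}\cup\code(\xi),\qquad S'=\{b\}\cup\code(f(\xi)).
\]
The state $\xi$ lies in the orbit, because $S$ is admissible and $\omega(S)\leq C+\delta/2$ would force $\xi=\zero$. Hence $S'$ is admissible.

Now consider the crossing of the exit gate that ends the interval of Lemma~\ref{lem:start}. The gate and its legs take at least $\tau+2\ell-O(1)$ shots, and the fuse takes at least $\tau-\ell-O(D)$. So there cannot be two further disjoint tense paths of length $O(\Lambda)$. Two hot teeth would give such paths, so the state is not loaded at the start of the crossing. The current period is then not the first, and none of its completed operations is paid. The cold set is thus admissible, and some $A$-job is hot. By Lemma~\ref{lem:anchor}, some anchor job is also hot. Their paths to the sink of the axis and to the right sink of the spine give a contradiction.
\end{proof}

\subsection{More hunters}
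Say that $(a,b)$ \emph{wins} on a tree if the hunters win with $a$ shots in each $X$-round and $b$ shots in each $Y$-round. Given $k\geq\max(a+1,b)$ and a tree $T$ with $\nu\geq2$ vertices, form $T^+$ from $6k\nu$ copies of $T$ by joining a new vertex $v\in X$ to one $Y$-vertex of each copy.

\begin{lemma}\label{lem:lift}
The pair $(a+1,b)$ wins on $T^+$ if and only if $(a,b)$ wins on $T$.
\end{lemma}
\begin{proof}
If $(a,b)$ wins on $T$, shoot $v$ in every $X$-round and search the copies in turn.

Conversely, a winning play on $T^+$ with $(a+1,b)$ shots contains a crossing of $v$. During it, each copy receives at most $(a,b)$ shots per step. Some copy receives no shot in the first $2\nu+1$ and the last $2\nu+1$ rounds of the crossing. If these cover the crossing, the rabbit can wait in that copy and return to $v$ when $v$ is clean, which is impossible. Otherwise, suppose that $(a,b)$ does not win on $T$. Then some walk in the copy avoids all shots of the crossing. Change its first and last $2\nu$ moves so that it starts and ends at the neighbor of $v$. This gives the same contradiction.
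\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership in PSPACE was recalled in Section~2. Propositions~\ref{prop:yes} and~\ref{prop:no} prove hardness for $k=2$ on trees of bounded pathwidth. For larger $k$, apply Lemma~\ref{lem:lift} $k-2$ times, and then $k-2$ times with $X$ and $Y$ exchanged. The resulting tree has hunting number at most $k$ exactly when $h(T)\leq2$. Each application increases the pathwidth by at most one, and for fixed $k$ the construction has polynomial size.
\end{proof}

\end{document}
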